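\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.75cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\proj}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\uPic}{\underline{\mathrm{Pic}}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dlog}{dlog}
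\DeclareMathOperator{\Frac}{Frac}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{corollaryA}[theoremA]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{conventions*}{Conventions}
\numberwithin{equation}{section}

\begin{document}

\title[Picard schemes of isotrivial elliptic surfaces]{Picard schemes and crystalline cohomology of isotrivial elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Elliptic surfaces, wild fibers, Picard schemes, crystalline cohomology.}
\subjclass[2020]{Primary: 14J27, Secondary: 14F30, 14K30, 14L15}

\begin{abstract}
Let $S=E\times^G X$ be a strongly isotrivial elliptic surface in characteristic $p>0$. Fong and Maccan computed its Betti numbers, and described its Picard scheme when $G$ is diagonalizable. For every $p$ and every finite subgroup scheme $G\subset E$, we determine the integral crystalline cohomology groups of $S$, its de Rham and Hodge numbers, and the cases in which its Hodge--de Rham spectral sequence degenerates. We also give an explicit Dieudonn\'e module for the infinitesimal part of its Picard scheme, which answers a question of Fong, Maccan and Modin.
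\end{abstract}

\maketitle

\section*{Introduction}

Igusa \cite{Igusa} found the first smooth projective surface with a non-reduced Picard scheme, as a quotient of a product of two elliptic curves in characteristic two. Betti numbers do not detect this phenomenon, but crystalline and de Rham cohomology do. For (quasi-)hyperelliptic surfaces and some of their relatives, these cohomology groups were studied by Lang and Suwa \cite{Lang,Suwa}.

\medskip

Igusa's surface belongs to the following class. Over an algebraically closed field $k$ of characteristic $p>0$, take an elliptic curve $E$, a finite subgroup scheme $G\subset E$, and a projective curve $X$ with a faithful $G$-action which is $G$-normal in the sense of Brion \cite{Brion}. Put
\[
S=E\times^GX,\qquad f\colon S\longrightarrow Y=X/G,\qquad g=g(Y).
\]
Fong and Maccan \cite{FM} identify these surfaces with the relatively minimal \emph{strongly isotrivial} elliptic surfaces. Their Theorem A gives $b_1(S)=2+2g$ and $b_2(S)=2+4g$. Their Theorem B shows that, for diagonalizable $G$, all fibers are tame and $\uPic_S$ is reduced; the other groups are left open.

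Fong, Maccan and Modin \cite{FMM} went on to prove that $\uPic_S$ is non-reduced exactly when the torsion of $R^1f_*\cO_S$ has length at least two. They computed $h^1(\cO_S)$ for $G=\Z/p\Z$ and for one family with $G=\boldsymbol\alpha_p$. Extending work of Kroon, they also determined
\[
\uPic_S^{\inf}=\uPic^0_S/(\uPic^0_S)_{\mathrm{red}}
\]
in Kodaira dimension zero, and left open a uniform description in Kodaira dimension one.

\medskip

Here we treat all $G$. The answers are read off from an equation of $X$. Let $F,V$ be the usual operators on the Witt vectors $W_n$. Put $\wp=F-1$ if $E$ is ordinary, and $\wp=F-V$ if $E$ is supersingular. The unique unipotent subgroup scheme $U_n\subset E$ of order $p^n$ is isomorphic to $\ker(\wp\colon W_n\to W_n)$. Write $G=G_d\times U_n$ with $G_d$ diagonalizable, and fix such an isomorphism. Over $K=k(Y)$, the curve $X/G_d$ is a $U_n$-torsor, so it has an equation $\wp(x)=a$ with $a\in W_n(K)$. Let $t$ be a local parameter at $y\in Y$. Reducing one component after the other, we can write
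\begin{equation}\label{normalform}
a\equiv\sum_{r=0}^{n-1}\ \sum_{j>0,\ p\nmid j}V^r[a_{r,j}t^{-j}]\pmod{\wp W_n(K)+W_n(\cO_{Y,y})},
\end{equation}
with finitely many nonzero $a_{r,j}\in k$. The \emph{conductors} at $y$ are the integers
\[
u_i(y)=\max\{\,jp^{n-1-i-r} : a_{r,j}\neq0,\ r\le n-1-i\,\}\qquad(i\ge0),
\]
where $\max\emptyset=0$. They satisfy
\begin{equation}\label{admissible}
u_i(y)\ge p\,u_{i+1}(y),\quad\text{and } p\nmid u_i(y)\text{ if the inequality is strict.}
\end{equation}
Set $\mathbf u_i=\sum_yu_i(y)$, and define $s_i(y)$ and $\tau_i$ as follows.

\smallskip
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$E$ & $s_i(y)$ & $\tau_i$\\ \hline
Ordinary & $u_i(y)$ & $\max(\mathbf u_i-1,0)$\\ \hline
Supersingular & $u_{2i}(y)$ & $\max(\mathbf u_{2i}-1,0)-\min(\mathbf u_{2i+1},1)$\\ \hline
\end{tabular}
\end{center}
\smallskip

Finally, let $m_y$ be the multiplicity of $f^{-1}(y)$. For a character $\chi\in X^*(G)$, choose $z_\chi\in k(X)^\times$ of weight $\chi$ and put $\beta_y(\chi)=\ord_y(z_\chi^{|G|})/|G|$. Our first result is the integral $p$-adic refinement of the Betti number formulas of \cite{FM}. We write $W=W(k)$.

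\begin{theoremA}\label{thmA}
Let $G$ be arbitrary. The $W$-module $H^j_{\cris}(S/W)$ is free for $j=0,1,4$. For $j=2,3$, its torsion submodule is isomorphic to
\[
\big(\NS(S)_{\tors}\otimes W\big)\ \oplus\ \bigoplus_{i\ge1}(W/p^i)^{\tau_{i-1}-\tau_i},
\]
and $\NS(S)_{\tors}$ is the homology of
$X^*(G)\xrightarrow{\ \beta\ }\bigoplus_y\frac1{m_y}\Z/\Z\xrightarrow{\ \Sigma\ }\Q/\Z$. In particular,
\begin{itemize}
\item $h^1_{\dR}(S)=2+2g+\tau_0+\dim_{\mathbf F_p}\NS(S)_{\tors}/p$,
\item $h^2_{\dR}(S)=2h^1_{\dR}(S)-2$.
\end{itemize}
\end{theoremA}

The second result determines $\uPic_S^{\inf}$ up to isomorphism. We attach to each $y$ a module $M_y$ and an element $\eta_y\in M_y$.

If $E$ is ordinary, let $A_y$ be the completed semilocal ring of $X/G_d$ above $y$, and put
\[
M_y=W_N(k[[t]])/\Tr W_N(A_y)\quad(N\gg0),\qquad \eta_y=1.
\]

If $E$ is supersingular, let $\mathbf E_n=\bigoplus_\alpha (W/p^{n-e(\alpha)})\langle\alpha\rangle$. Here $\alpha$ runs over the positive elements of $p^{1-n}\Z$, and $p^{e(\alpha)}$ is the denominator of $\alpha$. We set $\langle\alpha\rangle=0$ for all other $\alpha$. Define semilinear operators $F,V$ and a linear operator $T$ by
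\[
F\langle\alpha\rangle=p\langle p\alpha\rangle,\qquad V\langle\alpha\rangle=\langle\alpha/p\rangle,\qquad T\langle\alpha\rangle=\langle\alpha-1\rangle,
\]
and put
\begin{equation}\label{eta}
\eta_y=\sum_{i=0}^{n-1}\sum_{r,j}j\,p^{n-1-i}\,[a_{r,j}]^{p^{n-1-2i-r}}\langle jp^{n-1-2i-r}\rangle,\qquad
M_y=\sum_{e,l\ge0}W\cdot V^eT^l\eta_y .
\end{equation}

\begin{theoremA}\label{thmB}
Let $G$ be arbitrary. Each $M_y$ is a Dieudonn\'e module of length $\sum_is_i(y)$, and it is nonzero exactly when $f^{-1}(y)$ is wild. The covariant Dieudonn\'e module of $\uPic_S^{\inf}$ is
\[
\Big(\bigoplus_yM_y\Big)\Big/\,\Gamma,
\]
where $\Gamma$ is the Dieudonn\'e submodule generated by the single element $(\eta_y)_y$. The group scheme $p^i\uPic_S^{\inf}/p^{i+1}\uPic_S^{\inf}$ has order $p^{\tau_i}$. In particular, $\uPic_S$ is reduced if and only if either $\mathbf u_0\le1$, or $E$ is supersingular, $p=2$ and $(\mathbf u_0,\mathbf u_1)=(2,1)$.
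\end{theoremA}

The conductors are subject to no condition other than \eqref{admissible}; see Example \ref{ex:existence}.

\medskip

We now outline the contents. Section \ref{sec:prelim} relates the conductors to the canonical sheaf. The local terms of the canonical bundle formula at a wild fiber have been determined, in other terms, by Raynaud (see \cite[\S2]{BT} and \cite{KU}) and by Mitsui \cite{Mitsui}. We prove the version that we need and claim no novelty for it, nor for the values of $h^{0,1}$ and $h^{0,2}$ which it implies.

\medskip

Section \ref{sec:picard} contains the main argument. We use Raynaud's map from the Picard functor of a formal fiber to the N\'eron model of the Jacobian. Bertapelle and Tong \cite{BT} viewed it as an isogeny of \emph{perfect} pro-algebraic groups, with kernel $\Z/m_y\Z$, and compared it with the norm map of local class field theory. We keep the nilpotents, so that the kernel becomes a finite group scheme $P_y(S)$. The new point is that
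\[
p\,P_y(S)=P_y(S/E[p]),
\]
and that this subgroup has index $p^{u_0(y)+1}$ when $p\mid m_y$. This leads to Theorem \ref{thmB}.

\medskip

In Section \ref{sec:cohomology} we show that $S$ has no exotic torsion in the sense of Illusie \cite{Illusie}, which gives Theorem \ref{thmA}. We also compute the Hodge numbers. Put
\[
\gamma_y=\frac{p-1}{p}\sum_{i\ge0}\frac{s_i(y)}{p^i},\qquad
w_y=\begin{cases}\gamma_y&\text{if $E$ is ordinary,}\\ \sum_{i\ge0}(-1)^ip^{-\lceil i/2\rceil}u_i(y)&\text{if $E$ is supersingular,}\end{cases}
\]
and set $\ell=\sum_y\lceil\gamma_y\rceil$ and $\lambda=\sum_{p\mid m_y}(1+\lfloor w_y\rfloor)$. Let $\varepsilon=1$ if $E$ is ordinary and the image of $\beta$ lies in $p\cdot\bigoplus_y\frac1{m_y}\Z/\Z$, or if $E$ is supersingular and $\mathbf u_0=0$. Otherwise let $\varepsilon=0$.

\begin{corollaryA}\label{corC}
The numbers $h^{i,j}=h^j(S,\Omega^i_S)$ are given by Serre duality and
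\[
h^{0,2}=g+\max(\ell-1,0),\quad h^{0,1}=h^{0,2}+1,\quad h^{1,0}=g+\max(\lambda-1,0)+\varepsilon,\quad h^{1,1}=2h^{1,0}.
\]
The Hodge--de Rham spectral sequence of $S$ degenerates at the first page exactly in the following cases.

\smallskip
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$E$ & $p\ge3$ & $p=2$\\ \hline
Ordinary & $u_0(y)\le1$ for all $y$ & $u_0(y)$ is odd and $u_1(y)\le1$ at each wild fiber\\ \hline
Supersingular & $\mathbf u_0\le1$ & $\mathbf u_0\le1$, or $u_0(y)=2$ at each wild fiber\\ \hline
\end{tabular}
\end{center}
\end{corollaryA}

For constant groups, Garnek has related results on the curve $X$, concerning the equivariant splitting of its Hodge--de Rham sequence \cite{Garnek1} and the $W[G]$-module $H^1_{\cris}(X/W)$ \cite{Garnek2}. We do not use them.

\begin{conventions*}
Group schemes are commutative and need not be reduced. We write $H^D$ for the Cartier dual of a finite group scheme $H$, and $E^\vee$ for the dual of $E$. The letter $F$ also denotes the relative Frobenius of a group scheme, and $H[F]$ is its kernel. A fiber is \emph{wild} if $R^1f_*\cO_S$ has torsion at the corresponding point.
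\end{conventions*}

\section{Preliminaries}\label{sec:prelim}

\subsection{Quotients by finite subgroup schemes}

An \emph{$E$-surface} is a smooth projective surface with a faithful action of $E$. By \cite[Propositions 4.17 and 5.6]{Brion}, these are the surfaces $E\times^GX$ above. The generic fiber of $f$ is an $E_K$-torsor, and each closed fiber is $m_yC_y$ with $C_y$ an orbit. There is an equivariant map $h\colon S\to E/G$ with fiber $X$, and $(h,f)$ identifies $S/G$ with $E/G\times Y$. We allow ourselves to enlarge $G$, replacing $X$ by the induced scheme.

An $E$-stable finite subset of a surface of this kind is empty, so local properties of equivariant objects can be tested in codimension one. For the same reason, if $H\subset E$ is finite, the normal surface $S/H$ is smooth. It is an $E/H$-surface over $Y$, and the map $\nu\colon S\to S/H$ is finite and flat. We put
\[
S_1=S/E[F],\qquad S_2=S/E[p].
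\]
Thus $S_2$ is the quotient of $S_1$ by the unipotent subgroup $U_1$ of $E/E[F]=E^{(p)}$.

Fix $y$ and a local parameter $t$, and drop $y$ from the notation. By \cite[Theorem 6.6]{LLR}, $m$ is the order of the class of the generic fiber in $H^1(k((t)),E)$. Hence $m(S/H)$ divides $m(S)$, and
\begin{equation}\label{mult}
m(S_2)=m/\gcd(m,p).
\end{equation}
If $m=1$, then $S$ is a product over $k[[t]]$. If $H$ acts freely along $C$, then $m(S/H)=m$.

For a rational section of a vector bundle on $S$, let $v$ be its order along $C$ divided by $m$. Thus $v(t)=1$. Let $\partial$ be the vector field defined by a generator of $\Lie E$, and let $\Xi$ be the rational $2$-form whose contraction with $\partial$ is $dt$. We put
\[
\delta=v(\Xi),\qquad \varrho=v(dt)=\delta+v(\partial),\qquad \gamma=\delta-1+\tfrac1m .
\]
Then $K_S=f^*(K_Y+\sum_y\delta_y\,y)$. Corollary \ref{cor:numerics} will show that $\gamma$ is the number $\gamma_y$ of the introduction. For $H$ of prime order, let $\zeta_H(S)\ge0$ be the valuation of the ideal of the fixed scheme $S^H$. In particular $\zeta_{E[F]}(S)=v(\partial)$. We abbreviate $\zeta'=\zeta_{U_1}(S_1)$.

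The next lemma is a normalized form of the formulas of Hurwitz and Rudakov--Shafarevich \cite{RS}.

\begin{lemma}\label{lem:hurwitz}
If $H$ has prime order $l$, then $\delta(S)=\delta(S/H)+(l-1)\zeta_H(S)$. If $H$ is diagonalizable of any order, then $\gamma(S)=\gamma(S/H)$.
\end{lemma}

\begin{proof}
Let $B'\subset B$ be the local rings of $S/H$ and $S$ at the generic points of the fibers. The degree is prime, so $B=B'[z]$ with $z$ a unit or a uniformizer.

Suppose that $H$ is \'etale, with generator $\sigma$. Each $\sigma^iz-z$ with $0<i<l$ generates the ideal of $S^H$, and their product generates the different. Since $\Xi_{S/H}$ pulls back to a scalar multiple of $\Xi_S$, the formula follows.

Suppose that $H=E[F]$, and write $\partial^p=c\,\partial$ with $c\in k$. The $B$-module $\omega_{B/B'}=\Hom_{B'}(B,B')$ is free on $(d/dz)^{p-1}$ and contains $\partial^{p-1}-c$. Comparing symbols shows that this element is $\partial(z)^{p-1}$ times the generator, so it has valuation $(p-1)\zeta_H$. It agrees with $\Xi_S/\Xi_{S/H}$ up to a factor in $k^\times$. Indeed, once the generic fiber is trivialized over $\overline K$, both come from nonzero invariant sections of $\omega_{E/(E/H)}$.

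For the last assertion we may assume $H=\boldsymbol\mu_l$. If $\zeta_H=0$, neither $\delta$ nor $m$ changes. Otherwise $\zeta_H=1/m$, since $S^H$ is smooth. Then $B$ has a uniformizer of nonzero weight, so $m(S/H)=m/l$, and $\delta+1/m$ is unchanged.
\end{proof}

Applying the lemma twice gives $(p-1)(\varrho+\zeta')=p\,\delta(S)-\delta(S_2)$. With \eqref{mult}, this reads
\begin{equation}\label{c}
\varrho+\zeta'=1+\frac{p\,\gamma(S)-\gamma(S_2)}{p-1}\qquad\text{if }p\mid m.
\end{equation}

The relative Frobenius of $S$ factors as $S\to S_1\xrightarrow{\phi}S^{(p)}$, and $k(S_1)=k(S)^p(t)$. Let $\nabla$ be the derivation $d/dt$ of $k(S_1)$ over $k(S)^p$. In the exact sequence
\[
\nu^*\Omega^1_{S_1/S^{(p)}}\longrightarrow\Omega^1_S\longrightarrow\Omega^1_{S/S_1}\longrightarrow0
\]
the outer terms are invertible, so the first one is a subbundle of $\Omega_S^1$. Therefore
\begin{equation}\label{nabla}
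v(dt)=\varrho(S)\ \text{ in }\Omega^1_{S_1/S^{(p)}},\qquad v(\nabla)=-\varrho(S)\ \text{ in }T_{S_1}.
\end{equation}

\subsection{Conductors and the canonical sheaf}

As in the theory of the refined Swan conductor \cite{Kato}, we use the additive map
\[
F^{n-1}d(z_0,\dots,z_{n-1})=\sum_i z_i^{p^{n-1-i}-1}dz_i .
\]
If $u_0>0$, then $F^{n-1}da$ has a pole of order exactly $u_0+1$ at $y$, because the terms of \eqref{normalform} contribute poles of distinct orders.

\begin{proposition}\label{prop:conductor}
We have $p\,\gamma(S)-\gamma(S_2)=(p-1)u_0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:hurwitz} we may assume $G=U_n$. If $u_0=0$, the torsor extends over $k[[t]]$, so $m=1$ and both sides vanish. Let $u_0>0$. Passing from $S$ to $S/U_1$ truncates $a$ to length $n-1$, and so replaces $u_i$ by $u_{i+1}$.

\emph{The ordinary case.} Here $E\times X\to S$ is \'etale. So $m$ is the ramification index of $X\to Y$, and $\delta$ is the valuation of its different. The character defined by $a\bmod V^{n-i}$ has Swan conductor $u_i$; see \cite{Brylinski,Kato}. By the conductor--discriminant formula \cite[VI, \S3]{Serre}, $\delta$ is the average of the Artin conductors of the characters of $G$. This gives $\gamma=\frac{p-1}p\sum_ip^{-i}u_i$. We conclude by applying the same formula to $S/U_1$, since $\gamma(S/U_1)=\gamma(S_2)$.

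\emph{The supersingular case.} Here $S_1=S/U_1$, and we use induction on $n$. The number $\gamma$ is the valuation of $\Xi/t$ as a section of $\omega_S(C)$. Hence a normalized base change $t=t'^{\,b}$ with $p\nmid b$ multiplies it by $b$. It also multiplies each $u_i$ by $b$. We may therefore assume $u_1\ne1$.

Let $a'\in W_n(k(E/G))$ describe the torsor $E\to E/G$. For a suitable choice of its sign, $k(S)$ is generated over $k(E/G\times Y)$ by a vector $x=(x_0,\dots,x_{n-1})$ satisfying
\begin{equation}\label{eqS}
Fx=Vx+a+a'.
\end{equation}
The field $k(S_1)$ is generated by $x'=(x_0,\dots,x_{n-2})$. Both sides of \eqref{eqS} lie in $W_n(k(S_1))$, and applying $F^{n-1}d$ gives an equality of rational forms on $S_1$:
\begin{equation}\label{theta}
\theta:=d(x_{n-1}^p)=F^{n-2}dx'+F^{n-1}da+F^{n-1}da'.
\end{equation}
The first term on the right is absent if $n=1$.

We compute $v(\theta)$ in two ways. Let $\partial_1$ be the vector field of the action on $S_1$. If $n\ge2$, then $\theta(\partial_1)=\partial_1x_{n-2}\in k^\times$. If $n=1$, then $\theta(\partial_1)=\partial_1a'\in k(E/G)^\times$. As $v$ is trivial on $k(E/G)$, in both cases $v(dt\wedge\theta)=\delta(S_1)$. Since $\theta(\nabla)=0$, the contraction of $dt\wedge\theta$ with $\nabla$ is $\theta$. By \eqref{nabla},
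\[
v(\theta)=\delta(S_1)-\varrho(S).
\]

On the other hand, $v(F^{n-1}da)=\varrho(S_1)-u_0-1$ and $v(F^{n-1}da')\ge0$. For $z\in W_{n-1}(k(S_1))$, put $\|z\|=\max_i(0,-p^{n-2-i}v(z_i))$. This function is ultrametric, and satisfies $\|Fz\|=p\|z\|$ and $\|Vz\|\le\|z\|$. So the truncation of \eqref{eqS} gives $\|x'\|\le u_1/p$.

If $u_1=0$, then $x'$ is integral and $\varrho(S_1)=0$. If $u_1\ge2$, the induction hypothesis shows that $m(S_1)\ne1$. Then $p\mid m(S_1)$, and $\varrho(S_1)\le u_1+1$ by \eqref{c}. Hence
\[
v(F^{n-1}da)\le u_1-u_0\le-u_1<-\frac{u_1}p-\frac1{m(S_1)}\le v(F^{n-2}dx').
\]
In both cases $F^{n-1}da$ has strictly smaller valuation than the other two terms on the right of \eqref{theta}. Thus $v(\theta)=\varrho(S_1)-u_0-1$.

As $\varrho(S_1)-\delta(S_1)=\zeta'$, we obtain $\varrho+\zeta'=u_0+1$. In particular $m\neq1$, so $p\mid m$, and \eqref{c} finishes the proof.
\end{proof}

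It follows that $u_0$, and then each $u_i=u_0(S/U_i)$, depends only on the $E$-surface $S$. These numbers are unchanged by diagonalizable quotients, so
\begin{equation}\label{si}
s_i=u_0(S/E[p^i]).
\end{equation}

\begin{corollary}\label{cor:numerics}
The following hold.
\begin{enumerate}[(1)]
\item $\gamma=\frac{p-1}p\sum_ip^{-i}s_i$ and $\lfloor\delta\rfloor=\lceil\gamma\rceil$.
\item $u_0=0$ if and only if $\zeta_{U_1}(S)=0$. This holds if $p\nmid m$, and only then if $E$ is supersingular.
\item If $p\nmid m$, then $\lfloor\varrho\rfloor=\zeta'=0$.
\item If $p\mid m$, then $\lfloor\varrho\rfloor+\lceil\zeta'\rceil=u_0+1$ and $\lfloor\varrho\rfloor=1+\lfloor w\rfloor$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Iterate Proposition \ref{prop:conductor}. For large $i$ the group $G$ attached to $S/E[p^i]$ can be taken diagonalizable, so $\gamma(S/E[p^i])=0$. The second formula holds because $\gamma\in\frac1m\Z$.

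(2) The integer $m(S/G_d)$ divides $m$ and $p^n$. By (1), it equals $1$ exactly when $u_0=0$. In that case the stabilizers along $C$ lie in $G_d$, so $\zeta_{U_1}=0$; moreover $m$ divides $|G_d|$, which is prime to $p$ for supersingular $E$. Conversely, $\zeta_{U_1}=0$ gives $\gamma(S)=\gamma(S/U_1)$, hence $u_0=0$ by (1) and \eqref{admissible}.

(3) Here $\varrho=1-1/m$, and (2) applies to $S_1$.

(4) By \eqref{c} we have $\varrho+\zeta'=u_0+1$, which gives the first equality. Next,
\[
(p-1)\varrho=p\,\delta(S)-\delta(S_1),\qquad (p-1)w=p\,\gamma(S)-\gamma(S_1).
\]
If $m(S_1)=m/p$, this gives $\varrho=1+w$. Otherwise $m(S_1)=m$ and $\varrho=1+w-1/m$, so it suffices to show that $w\notin\Z$. In this case $m(S_1)\neq m(S_2)$, so $\zeta'>0$ and $u_0>0$. Let $n'$ be the number of nonzero $u_i$; then $p\nmid u_{n'-1}$. If $E$ is ordinary, $w$ has denominator $p^{n'}$. If $E$ is supersingular, (2) and \eqref{mult} show that the $p$-parts of $m$ and $m(S_1)$ are $p^{\lceil n'/2\rceil}$ and $p^{\lceil(n'-1)/2\rceil}$. So $n'$ is even, and $w$ has denominator $p^{n'/2}$.
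\end{proof}

\subsection{Dieudonn\'e modules and Witt differentials}\label{sub:witt}

The covariant Dieudonn\'e module of an infinitesimal group scheme $H$ is
\[
\D(H)=\varinjlim_N\Hom(H^D,W_N).
\]
The transition maps are given by $V$, and $c\in W$ acts on $W_N$ through $F^{-N}(c)$. The functor $\D$ is exact and fully faithful, and $\D(H)$ has length $\log_p|H|$. It extends to an exact functor on inverse limits of such group schemes.

For the de Rham--Witt complex we refer to \cite{Illusie}. For $N\ge n$, consider the maps
\[
d_n=F^{N-n}d\colon W_N\cO\longrightarrow W_n\Omega^1 .
\]
They are compatible with $V\colon W_N\to W_{N+1}$, and they vanish on $F^nW_N\cO$.

\begin{lemma}\label{lem:dn}
Let $B$ be a local ring of a smooth variety, with fraction field $L$, and let $b\in W_N(L)$. If $d_nb\in W_n\Omega^1_B$, then $b\in W_N(B)+F^nW_N(L)$.
\end{lemma}

\begin{proof}
Let $B_i\Omega^1\subset Z_i\Omega^1$ be the sheaves of iterated boundaries and cycles. The quotients of $\Omega^1$ by them are locally free over $\cO^{p^i}$, and $d_1$ identifies $W_N\cO/F$ with $B_N\Omega^1$; see \cite[0.2.2 and I.3.11]{Illusie}. This settles $n=1$.

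In general $d_{n-1}=Fd_n$, so by induction we may assume $b=F^{n-1}b'$. Then $d_nb$ is the image of $d_1b'$ under the injection $p^{n-1}\colon\Omega^1\to W_n\Omega^1$. By \cite[I.3.4 and I.3.9]{Illusie}, its cokernel is a successive extension of $W_{n-1}\Omega^1$, $\cO/\cO^{p^{n-1}}$ and $\Omega^1/Z_{n-1}\Omega^1$. So this cokernel embeds in its generic stalk. Thus $d_1b'$ is regular, and the case $n=1$ applies to $b'$.
\end{proof}

The description of $W_n\Omega^\bullet$ for $k[t^{\pm1}]$ by forms with fractional exponents \cite[I.2]{Illusie} gives, after \'etale base change,
\begin{equation}\label{polar}
W_n\Omega^1_K/W_n\Omega^1_{\cO_{Y,y}}=\mathbf E_n\oplus W_n(k)\dlog[t],\qquad\langle\alpha\rangle=t^{-\alpha}\dlog[t].
\end{equation}
In this description $F(t^\alpha)=t^{p\alpha}$, $V(t^\alpha)=p\,t^{\alpha/p}$ and $d(t^\alpha)=\alpha\,t^\alpha\dlog[t]$. So the images of the maps $d_n$ exhaust $\mathbf E_n$. By Lemma \ref{lem:dn}, we get an isomorphism
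\begin{equation}\label{En}
d_n\colon\varinjlim_N\,W_N(K)/\big(F^nW_N(K)+W_N(\cO_{Y,y})\big)\xrightarrow{\ \sim\ }\mathbf E_n ,
\end{equation}
which carries $F$ and $V$ to the operators of the introduction. The second component in \eqref{polar} is the \emph{residue}. It vanishes on regular forms and on the image of $d_n$. Hence pulling back to another smooth curve multiplies it by the ramification index.

\section{Multiple fibers and the Picard scheme}\label{sec:picard}

\subsection{The Picard scheme along a fiber}\label{sub:local}

Fix $y$, and let $\cS=S\times_Y\Spec k[[t]]$. We work in the abelian category of pro-objects of commutative group schemes of finite type over $k$; see \cite[I.4]{Oort}. Put
\[
\cP=\varprojlim_i\uPic^0_{(\cS\bmod t^i)/k},\qquad \cJ(R)=E^\vee(R[[t]]).
\]
Both are limits of smooth connected groups under surjections. So they have no nontrivial finite quotient, and their Frobenius maps are surjective. Their Lie algebras are $H^1(\cS,\cO)$ and $H^1(E,\cO_E)\otimes k[[t]]$.

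Pulling back along the action, a line bundle of degree zero on $(\cS\bmod t^i)\otimes R$ gives an $E$-invariant morphism from this scheme to $E^\vee$. This is a point of $E^\vee$ with values in $H^0(\cO_\cS/t^i)\otimes R$. The systems $H^0(\cO_\cS/t^i)$ and $k[t]/t^i$ are pro-isomorphic by the theorem on formal functions. We thus obtain a homomorphism
\[
q\colon\cP\longrightarrow\cJ,\qquad P=P_y(S):=\ker q .
\]
On the generic fiber, the same construction is the usual identification of the Jacobian with $E^\vee$. For $\nu\colon S\to S/H$, the map $\nu^*\colon\cP(S/H)\to\cP(S)$ lies over the dual isogeny $(E/H)^\vee\to E^\vee$. If $m=1$, then $P=0$.

Let $R$ be a finite local $k$-algebra. By Grothendieck's existence theorem,
\begin{equation}\label{points}
P(R)=\ker\big(\Pic(\cS_R)\to\Pic(\cS_R[1/t])\big).
\end{equation}
This is the group of Cartier divisors on $\cS_R$ supported on the closed fiber, modulo the divisors of elements of $R((t))^\times$. In particular $P(k)=\frac1m\Z/\Z$, and $\Lie P$ is the torsion of $H^1(\cS,\cO)$.

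\begin{lemma}\label{lem:finite}
The map $q$ is surjective and $P$ is finite. For every finite $H\subset E$, the map $\nu^*\colon P(S/H)\to P(S)$ is a closed immersion.
\end{lemma}

\begin{proof}
The Brauer group of $k((t))$ vanishes. So each point of $\cJ(k)$ comes from a line bundle on $\cS[1/t]$, which extends to the regular scheme $\cS$. As $\cJ$ is a limit of smooth groups, $q$ is surjective.

The map $dq=\Lie(q)$ is $k[[t]]$-linear and becomes bijective after inverting $t$. Choose $b$ such that $t^b$ kills its kernel and cokernel, and let $i>2b$. Let $R$ be a strictly henselian $k$-algebra, and let $\cL\in P(R)$ be trivial modulo $t^i$. Modulo $t^{2i}$, the bundle $\cL$ is given by a \v Cech cocycle $1+t^ic$. We may take $c$ to be an additive cocycle on $\cS\otimes_kR$, since coherent $H^2$ vanishes on $\cS$. From $q(\cL)=0$ we get $dq(c)\equiv0\bmod t^i$. Hence
\[
t^bc=t^ic'+\check d c''
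\]
for a cocycle $c'$ and a $0$-cochain $c''$. Modulo $t^{i+1}$, the cocycle $1+t^ic$ is then the coboundary of $1+t^{i-b}c''$. By induction on $i$, the bundle $\cL$ is trivial. So $P$ embeds in $\uPic^0_{(\cS\bmod t^i)/k}$ and is of finite type. It is finite because $P(k)$ is finite.

The last assertion can now be tested on the points \eqref{points}. It holds because pullback of Cartier divisors along the faithfully flat map $\nu$ is injective.
\end{proof}

From now on we regard $P(S/H)$ as a subgroup of $P(S)$.

\subsection{Multiplication by $p$}

Write $\cP_i,\cJ_i,P_i$ for the groups attached to $S_i$; note that $\cJ_2=\cJ$. The inclusion $R[[t^p]]\subset R[[t]]$ gives a monomorphism $\iota\colon\cJ^{(p)}\to\cJ_1$. The map $\phi^*\colon\cP^{(p)}\to\cP_1$ lies over $\iota$. The map $\cJ\to\cJ_1$ induced by the Frobenius isogeny of $E^\vee$ is $\iota\circ F$.

\begin{lemma}\label{lem:kerV}
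The kernel of $\phi^*\colon\cP^{(p)}\to\cP_1$ is a subgroup of $P^{(p)}$ of order $p^{\lfloor\varrho\rfloor}$.
\end{lemma}

\begin{proof}
The kernel lies in $P^{(p)}$ because $\iota$ is a monomorphism. Let $R$ be finite local. We apply Cartier descent along $\phi$. A line bundle on $\cS^{(p)}_R$, together with a trivialization of its pullback, amounts to a relative connection $d+\omega$ of zero $p$-curvature on the trivial bundle. By \eqref{nabla}, $\omega$ ranges over
\[
H^0(\Omega^1_{\cS_1/\cS^{(p)}})\otimes R=t^{-\lfloor\varrho\rfloor}R[[t]]\,dt .
\]
For $\omega=\sum_jb_jt^j\,dt/t$, the $p$-curvature evaluated on $t\nabla$ is $\sum_j(b_j^p-b_{pj})t^{pj}$. Changing the trivialization adds an element of $\dlog R[[t]]^\times$. By Cartier descent for $R[[t^p]]\subset R[[t]]$, these elements are exactly the solutions without pole.

So the kernel has coordinates $b_j$ for $-\lfloor\varrho\rfloor<j\le0$, and equations $b_j^p=b_{pj}$, where $b_j=0$ for $j\le-\lfloor\varrho\rfloor$. This scheme has length $p^{\lfloor\varrho\rfloor}$.
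\end{proof}

\begin{lemma}\label{lem:kerF}
Let $\psi\colon S_1\to S_2$ be the quotient map and $\cK=\ker(\psi^*\colon\cP_2\to\cP_1)$. Then $q$ embeds $\cK$ in $\cJ[F]$ as a subgroup of index $p^{\lceil\zeta'\rceil}$.
\end{lemma}

\begin{proof}
The isogeny $E/E[F]\to E/E[p]$ is dual to the Frobenius isogeny of $E^\vee$. So $\psi^*$ lies over $\iota F$, and $q(\cK)\subset\cJ[F]$. By Lemma \ref{lem:finite}, $\cK\cap P_2=0$. On groups killed by $F$ the functor $\Lie$ is exact, and such a group has order $p^{\dim\Lie}$. It therefore suffices to prove that
\[
dq(\Lie\cK)=t^{\lceil\zeta'\rceil}\Lie\cJ .
\]

We have $\Lie\cK=H^0(\cS_2,\psi_*\cO/\cO)$. Let $\Delta$ be the operator $\sigma-1$ if $U_1=\langle\sigma\rangle$ is \'etale, and $\partial_1$ if $U_1=\boldsymbol\alpha_p$. It is nilpotent with kernel $\cO_{\cS_2}$, and it identifies the vector bundle $\psi_*\cO/\cO$ with $\Delta(\psi_*\cO)$. On the generic fiber $\psi$ is a torsor, so $1$ is a section of $\Delta(\psi_*\cO)$ there. Trivializing the generic fiber shows that $dq$ sends this section to a nonzero element of $H^1(E,\cO_E)\otimes1$.

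Let $B=B'[z]$ be the extension of local rings at the generic points of the closed fibers, as in Lemma \ref{lem:hurwitz}. Thus $v(\Delta z)=\zeta'$. It remains to show that $b\in k[[t]]$ lies in $\Delta(B)$ if and only if $v(b)\ge\zeta'$.

The elements $\Delta(z^i)/\Delta(z)$ with $0<i<p$ lie in $B$, and they are linearly independent modulo the maximal ideal of $B'$. This is clear for $\Delta=\partial_1$, and also when $\sigma$ acts nontrivially on the residue field. In the remaining case $\sigma z/z\equiv1$ modulo the maximal ideal of $B$, so $\Delta(z^i)/\Delta(z)$ is $z^{i-1}$ times a unit congruent to $i$, and independence follows again. Hence $\Delta(B)/\Delta(z)$ is a direct summand of the $B'$-module $B$.

On $\Frac B$, the nilpotent operator $\Delta$ has a single Jordan block, so its image contains $b$. Therefore $b\in\Delta(B)$ if and only if $b/\Delta(z)\in B$.
\end{proof}

\begin{theorem}\label{thm:local}
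We have $p\,P(S)=P(S/E[p])$. For every $i\ge0$, the group scheme $p^iP^0/p^{i+1}P^0$ has order $p^{s_i}$.
\end{theorem}

\begin{proof}
The subgroups $\phi^*\cP^{(p)}$ and $\psi^*\cP_2$ of $\cP_1$ both map onto $\iota(\cJ^{(p)})$ under $q$. So each has finite index in their sum. Having no nontrivial finite quotient, they coincide. Let $Z$ be the intersection of this subgroup with $P_1$. Since $q\phi^*=\iota\,q^{(p)}$ and $q\psi^*=\iota Fq=\iota\,q^{(p)}F$, we have
\begin{equation}\label{Z}
Z=\phi^*(P^{(p)})=\psi^*\big(q^{-1}\cJ[F]\big)=\psi^*\big(F^{-1}P_2^{(p)}\big).
\end{equation}

Pullback along the relative Frobenius of $S$ is the Verschiebung of $\cP$. Hence the first description gives $p\,P^{(p)}=F(Z)$. As $F$ is surjective on $\cP_2$, the third description gives $F(Z)=P_2^{(p)}$. Thus $pP=P_2$.

By the first description and Lemma \ref{lem:kerV}, $|P|=p^{\lfloor\varrho\rfloor}|Z|$. By the second, $Z/P_2\simeq\cJ[F]/q(\cK)$. So Lemma \ref{lem:kerF} yields
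\[
|P/pP|=p^{\lfloor\varrho\rfloor+\lceil\zeta'\rceil}.
\]
Now $P=P^0\times\Z/m\Z$, and Corollary \ref{cor:numerics} gives $|P^0/pP^0|=p^{u_0}$, whether or not $p$ divides $m$. We apply this to each $S/E[p^i]$ and use \eqref{si}.
\end{proof}

\subsection{The Dieudonn\'e module of a fiber}

The $G$-torsor $E\times X\to S$ is the pullback of $E\to E/G$ along $h$. It defines a homomorphism $G^D\to P$, which is the restriction of $h^*\colon(E/G)^\vee\to\cP$. The neutral component of $G^D$ is $U_n^D$. The Dieudonn\'e module $\D(U_n^D)$ is generated by the inclusion $U_n\subset W_n$.

\begin{proposition}\label{prop:dieudonne}
There is an isomorphism $\D(P_y^0)\simeq M_y$ under which a generator of $\D(U_n^D)$, independent of $y$, maps to $\eta_y$.
\end{proposition}

\begin{proof}[Proof in the ordinary case]
The inclusion $P^0(S/G_d)\subset P^0(S)$ is an equality, since the orders agree by Theorem \ref{thm:local}. So we may assume $G=U_n$. Let $\pi\colon E\times\Spec A_y\to\cS$ be the \'etale $G$-cover, and let $\cJ_A$ be the analogue of $\cJ$ for the ring $A_y$.

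The norm along $\pi$ is a homomorphism $\cJ_A\to\cP$. Its composite with $q$ is the sum of the $G$-conjugates, because $\pi^*$ is $q$ followed by the inclusion $\cJ\subset\cJ_A$. On Lie algebras, the norm is induced by the surjective trace map $\pi_*\cO\to\cO$. It is therefore surjective, as coherent $H^2$ vanishes on $\cS$. By induction on $N$, the map $\cJ_A[F^N]\to\cP[F^N]$ is surjective.

Apply the snake lemma to $F^N$ on $0\to P\to\cP\to\cJ\to0$. For $N\gg0$, we obtain an exact sequence
\[
\cJ_A[F^N]\longrightarrow\cJ[F^N]\longrightarrow(P^0)^{(p^N)}\longrightarrow0 .
\]
Fix an isomorphism between the formal groups of $E^\vee$ and $\mathbf G_m$. By Cartier theory, the first two terms have Dieudonn\'e modules $W_N(A_y)$ and $W_N(k[[t]])$, with scalars acting through $F^{-N}$. The map between them is the trace. Untwisting gives $\D(P^0)\simeq M_y$.

The same construction applies to $0\to G^D\to(E/G)^\vee\to E^\vee\to0$. It identifies $\D(G^D)$ with a quotient of the constants $W_N(k)$, compatibly with the map to $M_y$. We take the class of $1$ as generator.
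\end{proof}

\begin{proof}[Proof in the supersingular case]
We embed $M_y$ in $\D(P^0)$ and then compare lengths.

\emph{Step 1: an embedding.} Let $S_y=S\times_Y\Spec\cO_{Y,y}$. Let $M'\subset\mathbf E_n$ consist of the classes of forms whose pullback is regular on $S_y$. By \eqref{En}, an element of $\mathbf E_n$ can be written $d_nb$ with $b\in W_N(K)$. The equation $F^nz=b$ defines a torsor over $K$ under $H=W_N[F^n]$. Now $H$-torsors on $S_y$ are classified by the sections of $W_N\cO/F^n$, and this sheaf embeds in its generic stalk. So by Lemma \ref{lem:dn}, $d_nb\in M'$ if and only if the pullback of the torsor extends to a torsor $\mathcal T\to S_y$, and the extension is unique. In particular $M'$ is a Dieudonn\'e submodule.

By \eqref{points}, $\mathcal T$ defines an element of $\Hom(H^D,P)=\Hom((P^0)^D,H)$. This construction is functorial in $H$, so it gives a morphism of Dieudonn\'e modules
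\[
M'\longrightarrow\D(P^0).
\]
For linearity, note that $c\in W$ acts on $H$ by $F^{-N}c$, hence on $b$ by $F^{n-N}c$, and on $d_nb$ by $c$.

This morphism is injective. Indeed, the direct image of $\cO_{\mathcal T}$ on $\cS$ is the direct image of the associated line bundle on $\cS\times H^D$. If that line bundle is trivial, this direct image is a trivial vector bundle. Then $\mathcal T_\cS$ is the pullback of $\Spec H^0(\mathcal T_\cS,\cO)$, which is an $H$-torsor over $k[[t]]$ extending the given one. Polar parts are unchanged by completion, so the class of $b$ in \eqref{En} is zero.

\emph{Step 2: $M_y\subset M'$.} Put $\Theta=\sum_{i=0}^{n-1}F^{n-1-i}V^i$, so that $\Theta\wp=F^n$ on $W_n$. The torsor $\wp(x)=a$ induces the $W_n[F^n]$-torsor $F^nx=\Theta a$. Its pullback extends over $S$, by means of $E\times X\to S$. From \eqref{normalform} we compute $d_n\Theta a=-\eta_y$. So $\eta_y\in M'$, and $-\eta_y$ is the image of the generator of $\D(U_n^D)$.

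The form $[t]^l\eta_y$ also has regular pullback. Its polar part is $T^l\eta_y+c\,\dlog[t]$ for some $c\in W_n(k)$. Restricting to a curve transversal to $C$ and taking residues gives $mc=0$. Locally on $S_y$, the function $t$ is a unit times an $m$-th power. Hence $c\,\dlog[t]$ is regular there, and $T^l\eta_y\in M'$. As $M'$ is stable under $V$, it contains $M_y$.

\emph{Step 3: the length.} By Theorem \ref{thm:local}, it remains to show that $M_y$ has length at least $\sum_eu_{2e}$. Call \emph{monomials} the elements $p^{n-1-i}\langle\alpha\rangle$ with $0\le i<n$ and $\alpha\in p^{-i}\Z_{>0}$. Each element of $\mathbf E_n$ is uniquely a finite sum of monomials with Teichm\"uller coefficients. Give $p^{n-1-i}\langle\alpha\rangle$ the weight
\[
\alpha-u_{2i}/p^{i+1}.
\]
Order the monomials by weight, and then by $i$. Multiplication by $p$ lowers or kills each monomial. So the length of a submodule is the number of leading monomials of its elements.

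Let $0\le l<u_{2e}$. By \eqref{eta}, $V^eT^l\eta_y$ is a sum of unit multiples of the terms
\[
p^{n-1-i}\langle(\xi-l)/p^e\rangle,\qquad \xi=jp^{n-1-2i-r},\quad a_{r,j}\ne0 .
\]
Such a term vanishes unless $p^{i-e}(\xi-l)\in\Z$. Its weight is $\mu-l/p^e$, where $\mu=\xi/p^e-u_{2i}/p^{i+1}$. For a nonzero term there are three cases.
\begin{itemize}
\item If $i<e$, then $\xi$ is an integer. So $\xi\le u_{2i}$ and $\mu\le0$.
\item If $i>e$, then $p^{2(i-e)}\xi=jp^{n-1-2e-r}$ is an integer. So $\xi\le u_{2e}/p^2$ and $\mu\le u_{2e}/p^{e+2}$.
\item If $i=e$, then $\xi$ is an integer. So $\xi\le u_{2e}$ and $\mu\le(1-1/p)u_{2e}/p^e$, with equality for exactly one pair $(r,j)$.
\end{itemize}
Since $1/p^2<1-1/p$, the leading monomial of $V^eT^l\eta_y$ is $p^{n-1-e}\langle(u_{2e}-l)/p^e\rangle$. These $\sum_eu_{2e}$ monomials are distinct. Hence $M_y=M'\simeq\D(P^0)$.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}

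\begin{proposition}\label{prop:global}
The group scheme $\uPic^\tau_S/(\uPic^0_S)_{\mathrm{red}}$ is the homology of
\[
G^D\longrightarrow\bigoplus_yP_y\longrightarrow\Q/\Z,
\]
where the second map is the sum on the component groups $\frac1{m_y}\Z/\Z$. On $k$-points, the first map is $\beta$ up to sign.
\end{proposition}

\begin{proof}
Let $R$ be a finite local $k$-algebra. As in Section \ref{sub:local}, a numerically trivial line bundle on $S_R$ gives a morphism $S_R\to E^\vee$. It is constant by rigidity, since $\Hom(\Alb(S),E^\vee)$ is discrete and torsion-free. So restriction to an orbit is a homomorphism $\uPic^\tau_S\to E^\vee$ whose kernel $Q$ parametrizes the bundles that are trivial on the generic fiber.

Consider the restriction map $Q\to\bigoplus_yP_y$. If $\cL\in Q(R)$ is in its kernel, then $f_*\cL$ is invertible and $f^*f_*\cL=\cL$, as one checks after completion. So the kernel is $\uPic^0_Y$. An element of $P_y(R)$ is represented by an effective Cartier divisor supported on the closed fiber, and this is also a Cartier divisor on $S_R$. A divisor $f^*D$ on $S$, with $D$ a $\Q$-divisor on $Y$, is numerically trivial exactly when $\deg D=0$. Therefore
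\[
Q/\uPic_Y^0=\ker\Big(\bigoplus_yP_y\to\Q/\Z\Big).
\]
The composite $(E/G)^\vee\to\uPic^\tau_S\to E^\vee$ is an isogeny with kernel $G^D$. Thus $\uPic^0_Y+h^*(E/G)^\vee$ has finite index in $\uPic_S^\tau$ and equals $(\uPic^0_S)_{\mathrm{red}}$. The quotient by it is $Q/(\uPic_Y^0+h^*G^D)$.

Finally, given $\chi\in X^*(G)$, choose $z'_\chi\in k(E)^\times$ such that $z_\chi z'_\chi$ is $G$-invariant. On $S$ we have
\begin{equation}\label{divisor}
\operatorname{div}(z_\chi z'_\chi)=f^*\Big(\sum_y\beta_y(\chi)\,y\Big)+h^*D',
\end{equation}
where $D'$ is a divisor of degree zero on $E/G$ whose class is $\pm\chi$. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Theorem \ref{thm:local} and Proposition \ref{prop:dieudonne} give the length of $M_y$. The fiber is wild exactly when $\Lie P_y\ne0$, that is, when $M_y\ne0$. Taking neutral components in Proposition \ref{prop:global} gives $\D(\uPic_S^{\inf})=M/\Gamma$, where $M=\bigoplus_yM_y$.

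We know that $p^iM/p^{i+1}M$ has dimension $\sum_ys_i(y)$. We claim that $\Gamma\cap p^iM=p^i\Gamma$ for all $i$. Granting this, the corresponding dimension for $M/\Gamma$ is obtained by subtracting that of $p^i\Gamma/p^{i+1}\Gamma$.

Let $E$ be ordinary, and let $n_y$ be the number of nonzero $u_i(y)$. The ramification index of $A_y$ is $p^{n_y}$. So $p^{n_y}$ is the trace of an idempotent, and setting $t=0$ gives a map $M_y\to W/p^{n_y}$ sending $\eta_y$ to $1$. Choosing $y$ with $n_y$ maximal, we see that $\Gamma\simeq W/p^{n_y}$ is a direct summand of $M$. This proves the claim. Moreover $p^i\Gamma\ne0$ exactly when $\mathbf u_i>0$.

Let $E$ be supersingular. Then $F=V$ on $\Gamma$, its Dieudonn\'e submodules are the $F^j\Gamma$, and $p^i\eta_y=F^{2i}\eta_y$. By \eqref{eta}, $F^j\eta_y$ vanishes if $u_j(y)=0$; otherwise the largest $\alpha$ such that $\langle\alpha\rangle$ occurs in it is $u_j(y)$. As $V$ and $T$ decrease $\alpha$, only values $\alpha\le u_{2i}(y)$ occur in $p^iM_y$. Hence $F^j\eta_y\notin p^iM_y$ if $j<2i$ and $u_j(y)>0$. This proves the claim. Moreover the dimension of $p^i\Gamma/p^{i+1}\Gamma$ is the number of nonzero terms among $\mathbf u_{2i},\mathbf u_{2i+1}$.

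In both cases the difference is $\tau_i$. The criterion for reducedness is the condition $\tau_0=0$, rewritten by means of \eqref{admissible}.
\end{proof}

\begin{remark}
The connected group $E$ acts trivially on $\NS(S)$. So the quotient map $S\to E/G\times Y$ induces an isomorphism on $\NS\otimes\Q$, and $S$ has Picard rank $2+\operatorname{rank}\Hom(\Alb(Y),E)$. For infinitesimal $G$ this is the formula of \cite[Theorem B]{FM}. In general $\Alb(X)$ must be replaced there by $\Alb(Y)$, as the hyperelliptic surface $E\times^{\Z/2\Z}E$ shows.
\end{remark}

\section{Crystalline cohomology and Hodge numbers}\label{sec:cohomology}

\subsection{Absence of exotic torsion}

We use two facts from \cite[II.6.4--6.8]{Illusie}, valid for any smooth projective surface.
\begin{enumerate}[(a)]
\item The elements of $H^2(S,W\cO)$ killed by a power of $V$ form the module $\D(\uPic_S^{\inf})$.
\item The torsion classes of $H^2_{\cris}(S/W)$ whose image in $H^2(S,W\cO)$ is killed by a power of $V$ form a submodule isomorphic to $(\NS(S)_{\tors}\otimes W)\oplus\D(\uPic_S^{\inf})$.
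\end{enumerate}
The submodule in (b) is the \emph{divisorial} torsion. The quotient of the full torsion by it is the \emph{exotic} torsion.

\begin{proposition}\label{prop:exotic}
An $E$-surface has no exotic torsion.
\end{proposition}

\begin{proof}
Let $I$ be the image of $H^2_{\cris}(S/W)_{\tors}$ in $H^2(S,W\cO)$. It has finite length, and $H^2(S,W\cO)$ is $V$-adically separated. So it suffices to prove that $VI\subset I$.

Let $x$ be a torsion class. The generic fiber of $f$ has a separable point, which gives a generically \'etale morphism $E\times Y'\to S$ with $Y'$ a smooth projective curve. The crystalline cohomology of $E\times Y'$ is torsion-free, so $x$ pulls back to zero. The Cartier isomorphism gives a functorial map
\[
H^2_{\cris}(S/W)\longrightarrow H^0(S,\Omega^2/d\Omega^1)\simeq H^0(S,\Omega^2),
\]
and pullback to $E\times Y'$ is injective on $2$-forms. Hence this map kills $x$.

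Represent $x$ by a \v Cech cocycle $(x_0,x_1,x_2)$ on a finite affine cover, where $x_i$ has values in $W\Omega^i$. On an affine open set, $F$ is injective on $W\Omega^i$ with image $d^{-1}(pW\Omega^{i+1})$, and the kernel of $W\Omega^2\to\Omega^2$ is $VW\Omega^2+dVW\Omega^1$; see \cite[I.3]{Illusie}. In particular $F$ is bijective on $W\Omega^2$, and $VW\Omega^2=pW\Omega^2$.

The image of $x_2$ in $\Omega^2$ is exact. After changing the cocycle by a coboundary, we may therefore assume $x_2=pFx_2'$. Then $dx_1$ is divisible by $p$, so $x_1=Fx_1'$. The crystalline Frobenius $\Phi$ equals $p^iF$ on $W\Omega^i$. So the cochain $x'=(Vx_0,x_1',x_2')$ satisfies $\Phi x'=p\,(x_0,x_1,x_2)$. It is a cocycle, because $\Phi$ is injective on cochains. Its class is torsion, because $\Phi$ is bijective on rational cohomology. Its image in $H^2(S,W\cO)$ is the class of $Vx_0$, as required.
\end{proof}

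\subsection{Global one-forms}

Let $r$ be the number of points $y$ with $p\mid m_y$.

\begin{lemma}\label{lem:forms}
We have $h^0(S,\Omega^1_S)=g+\max(\lambda-1,0)+\varepsilon$.
\end{lemma}

\begin{proof}
Consider the contraction $H^0(S,\Omega^1_S)\to k$ with $\partial$. Its kernel consists of the rational forms on $Y$ with regular pullback. It is thus $H^0(Y,K_Y+\sum_y\lfloor\varrho_y\rfloor y)$, of dimension $g+\max(\lambda-1,0)$ by Corollary \ref{cor:numerics}. We must show that the contraction has rank $\varepsilon$.

If $r=0$, then $\lambda=0$ and $\varepsilon=1$, and we conclude by Igusa's inequality $h^0(\Omega^1_S)\ge b_1/2$ \cite{Igusa2}. Let $r>0$. If $E$ is supersingular, then $\partial$ has a zero by Corollary \ref{cor:numerics}(2), so the contraction vanishes.

Let $E$ be ordinary. Enlarging $G$ does not change the image of $\beta$, so we may assume $\boldsymbol\mu_p\subset G$. Let $\chi$ generate the $p$-part of $X^*(G)$. In the notation of \eqref{divisor}, choose a form $\omega'$ on $E/G$ with simple poles and residues given by $D'$, and put
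\[
\omega=\dlog(z_\chi z'_\chi)-h^*\omega'.
\]
Then $\omega(\partial)=\pm d\chi(\partial)\neq0$. The only poles of $\omega$ are logarithmic ones along the curves $C_y$, with residues $m_y\beta_y(\chi)$.

The contraction is nonzero exactly when $\omega-f^*\omega''$ is regular for some rational form $\omega''$ on $Y$. On a curve transversal to $C_y$, the residue of $f^*\omega''$ is $m_y\operatorname{res}_y\omega''$. So it is necessary that $p\mid m_y\beta_y(\chi)$ whenever $p\mid m_y$. This is the condition $\varepsilon=1$.

Conversely, assume this condition. Since $r>0$, there is a form $\omega''$ with simple poles whose residue is $\beta_y(\chi)$ at each $y$ with $p\nmid m_y$. Its pullback is regular along the other fibers, so $\omega-f^*\omega''$ is regular.
\end{proof}

\subsection{Examples}

\begin{example}\label{ex:existence}
On $Y=\proj^1$, choose finitely many points and at each of them an expression \eqref{normalform}, where $t^{-1}$ has no other pole. Let $a$ be the sum of these expressions. The normalization of $E/U_n\times\proj^1$ in the cover $\wp(x)=a+a'$, where $a'$ describes $E\to E/U_n$, is an $E$-surface with these local equations. So every finite family of sequences satisfying \eqref{admissible} occurs, for every $E$.

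For instance, let $E$ be ordinary and $a=[t^{-1}]$. There is a single multiple fiber, $\NS(S)$ is torsion-free, and $\tau_i=p^{n-1-i}-1$ for $i<n$. The crystalline torsion has exponent $p^{n-1}$.
\end{example}

\begin{example}
Let $G=\boldsymbol\alpha_p$, with $Y$ arbitrary. Then $M_y$ has basis $\langle1\rangle,\dots,\langle u_0(y)\rangle$ and $F=0$ on it. Hence
\[
P_y^0\simeq\prod_{j\le u_0(y),\ p\nmid j}\boldsymbol\alpha_{p^{e_j}},\qquad e_j=1+\lfloor\log_p(u_0(y)/j)\rfloor .
\]
At a wild fiber, $\eta_y$ has a nonzero component in the factor $\boldsymbol\alpha_p$ indexed by $j=u_0(y)$. So, if there is a wild fiber, $\uPic_S^{\inf}$ is $\prod_yP_y^0$ with one factor $\boldsymbol\alpha_p$ removed. Over $\proj^1$, we get $\boldsymbol\alpha_4$ for $p=2$, $a=t^{-3}$, and $\boldsymbol\alpha_3$ for $p=3$, $a=t^{-2}$. These two surfaces are quasi-hyperelliptic, and both groups appear in the list of \cite{FMM}.
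\end{example}

\subsection{Proofs of Theorem \ref{thmA} and Corollary \ref{corC}}

\begin{proof}[Proof of Theorem \ref{thmA}]
For any smooth projective surface, crystalline cohomology is free in degrees $0,1,4$. By Poincar\'e duality, the torsion submodules in degrees $2$ and $3$ are dual, hence isomorphic. Proposition \ref{prop:exotic} gives
\[
H^2_{\cris}(S/W)_{\tors}\simeq(\NS(S)_{\tors}\otimes W)\oplus\D(\uPic_S^{\inf}).
\]
By Theorem \ref{thmB}, the second summand has exactly $\tau_i$ cyclic factors of length greater than $i$. The group $\NS(S)_{\tors}$ is obtained by taking $k$-points in Proposition \ref{prop:global}. The de Rham numbers follow from the universal coefficient formula and the Betti numbers of \cite[Theorem A]{FM}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
We have $K_S^2=0$, and $c_2(S)=0$ by the Betti numbers. So $\chi(\cO_S)=\chi(\Omega^1_S)=0$. Moreover $h^{0,2}=h^0(Y,K_Y+\sum_y\lfloor\delta_y\rfloor y)$. Corollary \ref{cor:numerics} and Lemma \ref{lem:forms} now give all the Hodge numbers.

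By duality and the Euler characteristic, degeneration is equivalent to the vanishing of
\[
\mathfrak d=h^{1,0}+h^{0,1}-h^1_{\dR}.
\]
If $r=0$, there is no wild fiber and $\mathfrak d=0$. Let $r>0$. The $p$-part of the kernel of $\Sigma$ in Theorem \ref{thmA} is a direct summand of $\bigoplus_y\frac1{m_y}\Z/\Z$, with $r-1$ cyclic factors. The $p$-part of $X^*(G)$ is cyclic, and it is trivial for supersingular $E$. So $\NS(S)_{\tors}/p$ has dimension $r-2+\varepsilon$ in the ordinary case and $r-1$ in the supersingular case.

Put $\mathfrak d_y=\lceil\gamma_y\rceil+\lfloor w_y\rfloor-u_0(y)$, which vanishes unless the fiber is wild. Substituting, we find
\[
\mathfrak d=\sum_y\mathfrak d_y\quad(E\text{ ordinary}),\qquad
\mathfrak d=\sum_y\mathfrak d_y-1+\min(\mathbf u_1,1)\quad(E\text{ supersingular}).
\]
We examine a wild fiber and drop $y$ from its invariants.

Let $E$ be ordinary. Then $\gamma\notin\Z$ by \eqref{admissible}, so $\mathfrak d_y=2\lfloor\gamma\rfloor+1-u_0$. As $2\gamma\ge u_0$, this number is nonnegative. It vanishes exactly when $u_0$ is odd and $2\gamma<u_0+1$. For $p\ge3$ we have $2\gamma\ge4u_0/3$, and the condition becomes $u_0=1$. For $p=2$ we have $2\gamma=u_0+u_1/2+u_2/4+\cdots$, and the inequality becomes $u_1\le1$. This gives the first row of the table.

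Let $E$ be supersingular. If $u_1=0$, then $p\nmid u_0$ and $\mathfrak d_y=\lceil(p-1)u_0/p\rceil$. This is at least $1$, with equality exactly when $u_0=1$. If $u_1>0$, then $w\ge u_0-u_1/p$, so
\[
\mathfrak d_y\ \ge\ \frac{p-1}p\,u_0-\Big\lceil\frac{u_1}p\Big\rceil\ \ge\ (p-1)u_1-\Big\lceil\frac{u_1}p\Big\rceil\ \ge\ 0 .
\]
Equality throughout requires $p=2$, $u_1=1$ and $u_0=2$. Conversely, if $p=u_0=2$, then $u_1=1$, $\gamma=1$ and $w=3/2$, so $\mathfrak d_y=0$.

Thus, if $\mathbf u_1=0$, we have $\mathfrak d=0$ exactly when $\mathbf u_0=1$. If $\mathbf u_1>0$, we have $\mathfrak d=0$ exactly when $p=2$ and $u_0(y)=2$ at each wild fiber. This gives the second row.
\end{proof}

\end{document}
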